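\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Convolution with affine surface measure on arbitrary convex hypersurfaces in $\R^{4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that convolution with the affine surface measure of any convex
hypersurface in $\R^{4}$ satisfies the same $L^{p}-L^{q}$ estimates as the
spherical means, apart from the boundary of the range of exponents. The bounds
are uniform in the hypersurface. They require no smoothness, no bound on
intersection multiplicities and no average over rotations. The proof is
geometric and does not use the Fourier transform.
\end{abstract}

\section{Introduction}

Convolution with a measure carried by a curved hypersurface maps $L^{p}$ into
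$L^{q}$ for some $q>p$. Let $\mathcal{T}_{n}$ be the closed triangle with
vertices $(0,0)$, $(1,1)$ and $\left(\frac{n}{n+1},\frac{1}{n+1}\right)$. The
model result is due to Strichartz \cite{Str} for the sphere and to Littman
\cite{L} in general.

\begin{theorem}
\label{littman}Let $\mu$ be a nonzero positive measure with smooth compactly
supported density on a smooth hypersurface in $\R^{n}$ with nonvanishing
Gaussian curvature. Then $f\mapsto f\ast\mu$ is bounded from $L^{p}$ to $L^{q}$
if and only if $(1/p,1/q)\in\mathcal{T}_{n}$.
\end{theorem}

The proof uses the decay of $\widehat{\mu}$, which fails for a general convex
hypersurface. The decay survives in the $L^{2}$ mean over directions
\cite{BHI}, and therefore the estimate survives on average over rotations, see
\cite{RT}, \cite{BGT}. Brandolini, Gigante, Thangavelu and Travaglini
\cite{BGTT} extended this to the motion group $M_{n}=\R^{n}\rtimes SO(n)$.

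\begin{theorem}
\label{motion}Let $Y$ be a $\mathcal{C}^{1}$ hypersurface in $M_{n}$ which
meets the cosets $\R^{n}\times\{k\}$ transversally, in convex hypersurfaces.
Convolution with the surface measure of $Y$, multiplied by a cutoff in
$\mathcal{C}_{c}^{1}$, is bounded from $L^{(n+1)/n}(M_{n})$ to $L^{n+1}(M_{n})$.
\end{theorem}

What is true for a single convex hypersurface $\Gamma$? Flat parts must now be
given a small weight. The natural choice is the affine surface measure
\[
d\sigma=\kappa^{1/(n+1)}\,dS,
\]
where $dS$ is the surface measure and $\kappa$ is the Gaussian curvature, which
exists almost everywhere by Alexandrov's theorem. Oberlin \cite{O} showed that
this is essentially the largest weight compatible with the vertex of
$\mathcal{T}_{n}$, and he proved the vertex estimate for characteristic
functions under hypotheses of bounded multiplicity. Gressman \cite{G1} obtained
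the strong type under similar hypotheses, and in particular the following.

\begin{theorem}
\label{gressman}If $\Gamma$ is the graph of a polynomial and $d\sigma=|\kappa
|^{1/(n+1)}dS$, then $\Vert f\ast\sigma\Vert_{n+1}\leq C\Vert f\Vert
_{(n+1)/n}$, where $C$ depends only on $n$ and on the degree.
\end{theorem}

The constant in \cite{G1} depends on the number of points at which $n$
translates of $\Gamma$ can meet transversally, and the testing theorem in
\cite{G2} needs an algebraic hypothesis. Convexity controls this number in the
plane, but not for $n\geq3$. For instance, three translates of a paraboloid in
$\R^{3}$ can share a curve, and a perturbation small in $\mathcal{C}^{2}$ breaks
this curve into as many transversal intersections as we please.

Here we show that in $\R^{4}$ convexity alone gives the whole interior of
$\mathcal{T}_{4}$. We know of no earlier result of this kind for general convex
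hypersurfaces in $\R^{4}$. We do not obtain the vertex, nor the corresponding
theorem for $n\geq5$ (see Remark \ref{open}).

We count incidences between two sets by following several incidences from a
common point, as in the work of Christ \cite{C} and Oberlin \cite{O}. Those
arguments would intersect four translates of $\Gamma$. We distribute five
translates between the two sets, in a way dictated by the distribution of the
normals. Instead of counting points of intersection we use the fact that the
normal cones of an intersection of convex bodies are disjoint. This bounds two
complementary minors of the second fundamental form, and their product bounds
the curvature.

\section{Main result}

\begin{theorem}
\label{main}Let $\Gamma$ be the boundary of a convex body contained in the unit
ball of $\R^{4}$, and let $d\sigma=\kappa^{1/5}dS$ be its affine surface
measure. If $(1/p,1/q)$ lies in the interior of the triangle with vertices
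$(0,0)$, $(1,1)$, $(4/5,1/5)$, then
\begin{equation}
\Vert f\ast\sigma\Vert_{L^{q}(\R^{4})}\leq C_{p,q}\Vert f\Vert_{L^{p}(\R^{4})},
\label{bound}
\end{equation}
where $C_{p,q}$ does not depend on $\Gamma$.
\end{theorem}

\textit{Proof.} Up to a null set, $\Gamma$ is covered by eight pieces, on each
of which one coordinate of the outer unit normal is at least $1/2$ or at most
$-1/2$. After an isometry, such a piece lies over the unit ball $\Omega
\subset\R^{3}$ on the graph of a convex function $\phi:\R^{3}\rightarrow\R$
with Lipschitz constant at most $2$, namely the supremum of the supporting
affine functions at its points. On this piece $d\sigma=(\det D^{2}\phi
)^{1/5}d\xi$. If we mollify $\phi$ at scale $1/k$ and add $|\xi|^{2}/k$, the
functions converge uniformly on $\Omega$ and their Hessians converge to
$D^{2}\phi$ almost everywhere. By Fatou's lemma, applied with continuous
$f\geq0$, we may therefore assume that $\phi$ is smooth, that $D^{2}\phi$ is
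positive definite, that $|\nabla\phi|\leq4$ and $|\phi|\leq8$ on $\Omega$, and
that
\[
\int f\,d\sigma=\int_{\Omega}f(\gamma(\xi))K(\xi)^{1/5}d\xi,\qquad\gamma
(\xi)=(\xi,\phi(\xi)),\qquad K=\det D^{2}\phi.
\]
From now on $A\lesssim B$ means that $A\leq cB$, where $c$ may depend on a
small parameter $\varepsilon$, but not on $\phi$. The letter $C$ denotes
absolute constants. Since $\nabla\phi$ is injective, for every Borel set
$Q\subset\R^{3}$ we have
\begin{equation}
|\{\xi\in\Omega:K(\xi)\geq\lambda,\ \nabla\phi(\xi)\in Q\}|\leq|Q|/\lambda.
\label{gauss}
\end{equation}
In particular $\sigma$ has bounded mass, and the convolution is uniformly
bounded on $L^{1}$ and on $L^{\infty}$. As $p\leq q$, we may assume that $f$ is
supported in a unit cube. By the Marcinkiewicz interpolation theorem it is then
enough to prove that
\begin{equation}
\int_{E}\chi_{F}\ast\sigma\lesssim(|E||F|)^{4/5-\varepsilon}\label{rwt}
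\end{equation}
for every $\varepsilon>0$ and all Borel subsets $E$, $F$ of a fixed ball. This
follows from the next result.

\begin{lemma}
\label{level}Let $0<\delta<1$ and $\lambda\geq\delta$. Let $S\subset\Omega$ be
a Borel set on which $K\geq\lambda$, and put
\[
Z=\{(y,\xi)\in F\times S:y+\gamma(\xi)\in E\}.
\]
If $|Z|\geq\delta$, then $\lambda|Z|^{5}\lesssim\delta^{-\varepsilon}
|E|^{4}|F|^{4}$.
\end{lemma}

Indeed, let $m=|E||F|$, where we may assume $0<m<1/2$. Split $\Omega$ into the
sets $S=\{\lambda\leq K<2\lambda\}$, with $\lambda$ dyadic. Such a set
contributes $\lesssim\lambda^{1/5}|Z|$ to (\ref{rwt}), and $|Z|\lesssim
\min(1,1/\lambda)$ by (\ref{gauss}). Hence the values $\lambda\notin\lbrack
m^{5},m^{-5}]$ contribute $O(m)$ in total. There are $O(\log(1/m))$ other
values. For each of them either $|Z|<m^{5}$, and the contribution is
$O(m^{4})$, or the lemma applies with $\delta=m^{5}$. This gives (\ref{rwt}).

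The proof of Lemma \ref{level} needs some preparation. Let $0\leq r\leq3$. For
a positive definite $3\times3$ matrix $H$ and a $3\times r$ matrix $W$ define
\[
\Delta(H,W)=\det H\,\det(W^{t}H^{-1}W),
\]
with $\Delta=\det H$ if $r=0$. This equals $\det(W^{t}W)$ times the determinant
of the quadratic form $H$ restricted to the orthogonal complement of the
columns of $W$. Thus $\Delta$ is increasing in $H$, and homogeneous of degree
$3-r$. Let $W^{\prime}$ be a $3\times(3-r)$ matrix. The determinant of a
positive semidefinite matrix is at most the product of the determinants of two
complementary diagonal blocks (Fischer's inequality). For the matrix
$(W,W^{\prime})^{t}H^{-1}(W,W^{\prime})$ this gives
\begin{equation}
\det H\,\det(W,W^{\prime})^{2}\leq\Delta(H,W)\,\Delta(H,W^{\prime}).
\label{fischer}
\end{equation}
Convexity will be used to estimate the two factors on the right.

\begin{lemma}
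\label{sweep}For $(y,\xi_{0},\ldots,\xi_{r})\in\R^{4}\times\Omega^{r+1}$ write
\[
x_{i}=y+\gamma(\xi_{i}),\qquad\eta_{i}=\nabla\phi(\xi_{i}),\qquad W=(\eta
_{1}-\eta_{0},\ldots,\eta_{r}-\eta_{0}).
\]
Let $\Sigma_{r}=\{c\in\R^{r}:c_{i}>0,\ \sum c_{i}<1/2\}$, a point of mass one
if $r=0$. Then for every Borel function $G\geq0$ on $(\R^{4})^{r+1}\times
\R^{3}$,
\[
\int\left(  \int_{\Sigma_{r}}G(x_{0},\ldots,x_{r},\eta_{0}+Wc)\,dc\right)
\Delta(D^{2}\phi(\xi_{0}),W)\,dy\,d\xi_{0}\cdots d\xi_{r}\leq8\int G.
\]
\end{lemma}

\textit{Proof.} We may restrict to the open set where $W$ has rank $r$. Put
$c_{0}=1-\sum_{i\geq1}c_{i}$ and consider the map
\[
(y,\xi_{0},\ldots,\xi_{r},c)\mapsto(x_{0},\ldots,x_{r},v),\qquad v=\sum
_{i=0}^{r}c_{i}\eta_{i},
\]
between spaces of the same dimension. Suppose that a second point, marked by a
tilde, has the same image, and write $y-\widetilde{y}=(z,h)\in\R^{3}\times\R$.
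Then $\gamma(\widetilde{\xi}_{i})-\gamma(\xi_{i})=(z,h)$ for all $i$. If
$z\neq0$, strict convexity gives $\eta_{i}\cdot z<h<\widetilde{\eta}_{i}\cdot
z$ for all $i$. Taking convex combinations we get $v\cdot z<h<v\cdot z$, which
is absurd. Hence $z=0$, $h=0$, $\widetilde{\xi}_{i}=\xi_{i}$, and
$\widetilde{c}=c$ because $W$ has rank $r$. So the map is injective.

To compute its Jacobian write $y=(y^{\prime},y_{4})$ and $x_{i}=(x_{i}^{\prime
},x_{i,4})$, and replace the variables $\xi_{i}$, $y_{4}$ by $x_{i}^{\prime}$,
$x_{0,4}$. What remains is the map
\[
(y^{\prime},c)\mapsto\left(  v,\ \left(  \phi(x_{i}^{\prime}-y^{\prime}
)-\phi(x_{0}^{\prime}-y^{\prime})\right)  _{1\leq i\leq r}\right)  ,
\]
whose differential is
\[
\begin{pmatrix}
-H_{c} & W\\
-W^{t} & 0
\end{pmatrix}
,\qquad H_{c}=\sum_{i=0}^{r}c_{i}D^{2}\phi(\xi_{i})\geq\frac{1}{2}D^{2}\phi
(\xi_{0}).
\]
The absolute value of the determinant is $\Delta(H_{c},W)\geq\Delta(D^{2}
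\phi(\xi_{0}),W)/8$. The lemma follows by changing variables.

\medskip

When $r=2$ the points $v$ fill a family of triangles in $\R^{3}$, and we have
to estimate the volume of their union. We use the following fact, which is in
the spirit of the quantitative Sard theorems in \cite{YC}. We denote by
$|\cdot|_{\infty}$ the maximum norm.

\begin{lemma}
\label{tame}Let $A\subset\R^{N}$ be semialgebraic, and let $f:\R^{N}
\rightarrow\R^{3}$ and $g:\R^{N}\rightarrow\R^{M}$ be polynomial maps with
$|g|_{\infty}\leq1$ on $A$. Assume that for every $a\in A$ the set
$\{df_{a}(\zeta):|dg_{a}(\zeta)|_{\infty}\leq1\}$ has volume at most $V$. Then
$|f(A)|\leq cV$, where $c$ depends only on $N$, $M$, the degrees of $f$ and
$g$, and the number and degrees of the polynomials defining $A$.
\end{lemma}

\textit{Proof.} There is a semialgebraic map $s:f(A)\rightarrow A$ of bounded
complexity with $f\circ s=\mathrm{id}$, and it is $\mathcal{C}^{1}$ on an open
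set $U$ of full measure in $f(A)$ (see \cite{D}). Let $\Psi=g\circ s$. Since
$w=df(ds(w))$, at every point of $U$ the set $\{w\in\R^{3}:|d\Psi(w)|_{\infty
}\leq1\}$ has volume at most $V$. Thus $d\Psi$ has rank $3$. Choose three rows
of $d\Psi$ whose determinant has the largest absolute value $J$. Every row is a
combination of these with coefficients in $[-1,1]$, so the above volume is at
least $(2/3)^{3}/J$. Hence $J\geq(2/3)^{3}/V$. On the other hand, any three
components of $\Psi$ form a map into $[-1,1]^{3}$ whose fibers have a bounded
number of isolated points \cite{D}. By the area formula the integral of $J$
over $U$ is bounded, and the lemma follows.

\medskip

By a \textit{box} we mean a parallelepiped $Q=a+\sum_{k=1}^{3}[-1,1]u_{k}$ in
$\R^{3}$. The vectors $u_{k}$ are its \textit{generators}, and we put
$Q^{\circ}=Q-a$.

\begin{lemma}
\label{triangles}Fix three boxes $Q_{0},Q_{1},Q_{2}$, a generator $u_{i}$ of
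each $Q_{i}$, and numbers $D>0$, $T\geq1$, $\Lambda\geq2$. For a nondegenerate
triangle with vertices $\eta_{i}\in Q_{i}$ write
\[
w_{j}=\eta_{j}-\eta_{0},\qquad P=[-1,1]w_{1}+[-1,1]w_{2},\qquad D_{i}
=\det(w_{1},w_{2},u_{i}).
\]
Call the triangle admissible if, for all $i$ and all $j\neq i$,

\begin{enumerate}
\item[(i)] $D/\Lambda\leq|D_{i}|\leq\Lambda D$;

\item[(ii)] $Q_{i}^{\circ}\subset\Lambda(P+[-1,1]u_{i})$;

\item[(iii)] $T/\Lambda\leq1+\Vert\widehat{u}_{i}-\widehat{u}_{j}\Vert_{P}
\leq\Lambda T$.
\end{enumerate}

\noindent Here $\widehat{u}_{i}=Du_{i}/D_{i}$, and $\Vert\cdot\Vert_{P}$ is the
norm with unit ball $P$ on the plane spanned by $w_{1},w_{2}$, which contains
$\widehat{u}_{i}-\widehat{u}_{j}$. Then the union of all admissible triangles
has volume at most $C\Lambda^{C}D$.
\end{lemma}

\textit{Proof.} Parametrize each $Q_{i}$ by $[-1,1]^{3}$ through its
generators. We apply Lemma \ref{tame} in $\R^{11}$, the variables being these
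nine coordinates and $c_{1},c_{2}$. The set $A$ is given by admissibility and
by $c_{0},c_{1},c_{2}\geq0$, where $c_{0}=1-c_{1}-c_{2}$. We take $f=\sum
c_{i}\eta_{i}$, and we let $g$ consist of the eleven variables and the three
functions $D_{i}/(\Lambda D)$.

Fix a point of $A$. Apply the linear map, of determinant $1/D$, which takes
$w_{1},w_{2},\widehat{u}_{0}$ to the standard basis of $\R^{3}$. Then
$\widehat{u}_{i}$ becomes $(b_{i},1)$, with $b_{i}\in\R^{2}$, $b_{0}=0$ and
$|b_{i}|_{\infty}\leq\Lambda T$. We denote by a dot the derivative along a
vector $\zeta$ with $|dg(\zeta)|_{\infty}\leq1$. We must show that the vectors
$\dot{f}$ lie in a set of volume $O(\Lambda^{C})$. By (i) and (ii),
\[
\dot{\eta}_{i}=\tau_{i}(b_{i},1)+(O(\Lambda),0),\qquad|\tau_{i}|\leq\Lambda
^{2},
\]
and therefore
\begin{equation}
\dot{f}=\sum_{i=0}^{2}c_{i}\tau_{i}(b_{i},1)+(O(\Lambda),0).\label{dotf}
\end{equation}
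If $T\leq2\Lambda$ this is $O(\Lambda^{C})$ and we are done. So let
$T>2\Lambda$. Then $|b_{i}-b_{j}|_{\infty}\geq T/(2\Lambda)$ for $i\neq j$.

Let $\ell_{1},\ell_{2}$ be the coordinate functions on $\R^{2}$ and let
$\ell_{0}=-\ell_{1}-\ell_{2}$. Differentiating $D_{i}$ with $u_{i}$ fixed we
find
\[
\frac{\dot{D}_{i}}{D_{i}}=\sum_{j=0}^{2}m_{ij}\tau_{j}+O(\Lambda),\qquad
m_{ij}=\ell_{j}(b_{j}-b_{i}).
\]
The left hand side is at most $\Lambda^{2}$ in absolute value, so the matrix
$m=(m_{ij})$ satisfies $|m\tau|=O(\Lambda^{2})$. Its entries are $O(\Lambda T)$
and its diagonal is zero. Any two of the $\ell_{j}$ form a basis, so for $i\neq
j$ at least one of $|m_{ij}|$, $|m_{ji}|$ exceeds $T/(C\Lambda)$. Every
orientation of the sides of a triangle contains a directed path of length two.
Hence there are distinct $i,j,k$ such that $|m_{ij}|$ and $|m_{jk}|$ both
exceed $T/(C\Lambda)$. The minor of $m$ with rows $i,j$ and columns $j,k$ is
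$m_{ij}m_{jk}$, because $m_{jj}=0$. It follows that the second singular value
of $m$ is at least $T/(C\Lambda^{3})$. Thus there is a unit vector $\tau^{\ast
}$, independent of $\zeta$, such that
\[
\tau=\theta\tau^{\ast}+O(\Lambda^{C}/T),\qquad\theta=O(\Lambda^{2}).
\]
Let $w^{\ast}=\sum c_{i}\tau_{i}^{\ast}(b_{i},1)$. Its first two coordinates
are $O(\Lambda T)$ and the third is $O(1)$. By (\ref{dotf}), $\dot{f}$ lies in
the dilate by $C\Lambda^{C}$ of
\[
\lbrack-1,1]w^{\ast}+[-1,1]^{2}\times\lbrack-1/T,1/T],
\]
and this last set has volume $O(\Lambda)$. This proves the lemma.

\medskip

\textit{Proof of Lemma \ref{level}.} We prove the estimate with $\delta
^{-C\varepsilon}$ in place of $\delta^{-\varepsilon}$, for $0<\varepsilon
\leq1/4$. We may assume that $\delta$ is small in terms of $\varepsilon$,
because $\lambda|Z|^{5}\lesssim1$ and $|E||F|\gtrsim|Z|^{2}\geq\delta^{2}$. Put
$t=\delta^{\varepsilon}$.

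We call $e=(y,\xi)\in Z$ an \textit{incidence}, with ends $y\in F$ and
$x=y+\gamma(\xi)\in E$, and with slope $\eta(e)=\nabla\phi(\xi)$. The measure
on $Z$ is $dy\,d\xi=dx\,d\xi$. The change $(x,y)\mapsto(-y,-x)$ preserves $\xi$
and interchanges the roles of the two ends. In particular Lemma \ref{sweep}
also applies to incidences with a common end $x$.

\smallskip

\textit{Step 1: boxes containing the slopes.} The following choice resembles
the selection of central sets in \cite{TW}. Let $\mathcal{B}$ be the countable
family of boxes with rational center and generators which lie in the ball
$B(0,100)$. By John's theorem, every convex subset of $\overline{B(0,4)}$ of
volume at most $v$ is contained in a member of $\mathcal{B}$ of volume at most
$Cv$. For $0<v,v^{\prime}\leq8^{3}$ let $M(v,v^{\prime})$ be the supremum of
the measures of the sets
\begin{equation}
\{e\in Z:\eta(e)\in Q(x)\cap Q^{\prime}(y)\},\label{Z1}
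\end{equation}
taken over all Borel maps $Q:E\rightarrow\mathcal{B}$ and $Q^{\prime
}:F\rightarrow\mathcal{B}$ with $|Q(x)|\leq v$ and $|Q^{\prime}(y)|\leq
v^{\prime}$. Then $M(8^{3},8^{3})=|Z|$, and $M(v,v^{\prime})\lesssim
\min(v,v^{\prime})/\delta$ by (\ref{gauss}). So the supremum $M_{\ast}$ of
$M(v,v^{\prime})/(vv^{\prime})^{\varepsilon}$ is finite, and $M_{\ast}
\gtrsim|Z|$. Fix $v,v^{\prime},Q,Q^{\prime}$ for which the set (\ref{Z1}),
which we call $Z_{1}$, satisfies
\begin{equation}
|Z_{1}|\geq\tfrac{1}{2}M_{\ast}(vv^{\prime})^{\varepsilon}.\label{max}
\end{equation}
From $\delta(vv^{\prime})^{\varepsilon}\lesssim|Z_{1}|\lesssim(vv^{\prime
})^{1/2}/\delta$ we get $vv^{\prime}\gtrsim\delta^{8}$. Hence $|Z_{1}|\gtrsim
t^{8}|Z|\geq\delta^{3}$.

For $e\in Z_{1}$ let $D(e)$ be the largest absolute value of the determinant of
three of the six generators of $Q(x)$ and $Q^{\prime}(y)$. It is comparable to
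the volume of
\[
B(e)=Q(x)^{\circ}+Q^{\prime}(y)^{\circ}.
\]
By (\ref{gauss}), the incidences with $|Q(x)|<\delta^{5}$ have measure
$O(\delta^{4})$, and we discard them. For the others $\delta^{5}\lesssim
D(e)\lesssim1$. So there are a number $D\gtrsim\delta^{5}$, an integer $0\leq
r\leq3$ and a set $Z_{2}\subset Z_{1}$ of measure
\begin{equation}
J\gtrsim|Z_{1}|\gtrsim t^{8}|Z|\label{J}
\end{equation}
with the following property. For every $e\in Z_{2}$ we have $D\leq D(e)\leq
D/t$, and $D(e)$ is attained by $r$ generators of $Q^{\prime}(y)$ together with
$s=3-r$ generators of $Q(x)$. By symmetry we may assume that $r\in\{2,3\}$.

\smallskip

\textit{Step 2: random incidences.} Choose $e_{0}$ uniformly in $Z_{2}$, and
let $x$, $y$ be its ends. Given $e_{0}$, choose independently and uniformly
incidences $e_{1},\ldots,e_{r}\in Z_{2}$ with end $y$, and $s$ incidences
$e_{j}^{\prime}\in Z_{2}$ with end $x$. Given $y$, the incidences $e_{0}
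,\ldots,e_{r}$ are then independent and identically distributed. Let
$x_{0}=x,x_{1},\ldots,x_{r}$ be their ends in $E$ and $\eta_{0},\ldots,\eta
_{r}$ their slopes. Let $W$ be the matrix with columns $w_{i}=\eta_{i}-\eta
_{0}$, let $W^{\prime}$ be the matrix with columns $\eta(e_{j}^{\prime}
)-\eta_{0}$, and let $H$ be the Hessian of $\phi$ at the point $\xi_{0}$
belonging to $e_{0}$. We say that an event is \textit{typical} if its
probability is $1-O(t^{\varepsilon})$.

Let $\omega(y)$ be the supremum of the conditional probabilities $\mathbb{P}
(\eta_{0}\in B\mid y)$ over all $B\in\mathcal{B}$ with $|B|\leq tv^{\prime}$.
Choosing for each $y$ a box which gives at least half of the supremum, and
using (\ref{max}), we obtain
\[
\tfrac{1}{2}J\,\mathbb{E}\omega\leq M(v,tv^{\prime})\leq2t^{\varepsilon}
|Z_{1}|.
\]
So $\mathbb{E}\omega\lesssim t^{\varepsilon}$. Now let $\ell$ be a linear
functional and $u$ a generator of $Q^{\prime}(y)$ with $\ell(u)\neq0$. The set
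of $\eta\in Q^{\prime}(y)$ with $|\ell(\eta-\eta_{0})|\leq ct|\ell(u)|$ is
convex and has volume at most $ctv^{\prime}$. If $c$ is a small absolute
constant, its intersection with $\overline{B(0,4)}$ lies in one of the boxes
above. Therefore, if $\ell$ and $u$ depend only on the incidences chosen before
$e_{i}$, then typically $|\ell(w_{i})|\geq ct|\ell(u)|$. The same holds at the
end $x$.

Start with the determinant which attains $D(e_{0})$. Replace its columns one at
a time, first by the columns of $W$ and then by those of $W^{\prime}$. Each
replacement typically loses at most a factor $ct$. Thus typically
\begin{equation}
|\det(W,W^{\prime})|\gtrsim t^{3}D.\label{det}
\end{equation}
If $r=2$, we can stop after two replacements. Since $e_{0},e_{1},e_{2}$ are
exchangeable, and a permutation changes $w_{1}\wedge w_{2}$ at most by a sign,
typically there is for each $i=0,1,2$ a generator $u_{i}$ of $Q(x_{i})$ with
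\begin{equation}
|\det(w_{1},w_{2},u_{i})|\gtrsim t^{2}D.\label{det2}
\end{equation}

Finally, let $\beta(y)$ be the measure of $\{\xi:(y,\xi)\in Z_{2}\}$. The
probability that $\beta(y)<tJ/|F|$ is at most $t$. Outside this event, the
density of $(e_{0},\ldots,e_{r})$ with respect to $dy\,d\xi_{0}\cdots d\xi_{r}$
is
\begin{equation}
J^{-1}\beta(y)^{-r}\leq t^{-r}|F|^{r}J^{-r-1}.\label{density}
\end{equation}
In the same way the density of $e_{0}$ and the $e_{j}^{\prime}$ is typically at
most $t^{-s}|E|^{s}J^{-s-1}$.

\smallskip

\textit{Step 3: the factor $\Delta(H,W^{\prime})$.} We use Lemma \ref{sweep}
for incidences with common end $x$. If $s=0$, take $G(y,v)=\chi_{F}
(y)\chi_{Q^{\prime}(y)}(v)$, restricted to those $y$ with $|Q^{\prime}
(y)|\leq8D/t$, as all ends of incidences in $Z_{2}$ are. If $s=1$, take
\[
G(y,y_{1},v)=\chi_{F}(y)\chi_{F}(y_{1})\frac{\chi_{2Q^{\prime}(y)}
(v)}{|Q^{\prime}(y)|},
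\]
where the box is dilated about its center. The single column of $W^{\prime}$
lies in $2Q(x)^{\circ}$, so by Cramer's rule its coordinates with respect to
the generators of $Q^{\prime}(y)$ are $O(D(e_{0})/|Q^{\prime}(y)|)$. Hence
$\eta_{0}+W^{\prime}c\in2Q^{\prime}(y)$ for $0<c<t|Q^{\prime}(y)|/(CD)$, and
this interval is contained in $\Sigma_{1}$. The inner integral in Lemma
\ref{sweep} is therefore $\gtrsim t/D$.

In both cases the integral of $\Delta(H,W^{\prime})$ over all configurations in
$Z_{2}$ is $\lesssim t^{-1}D|F|^{s+1}$. By the bound for the density and
Chebyshev's inequality, typically
\begin{equation}
\Delta(H,W^{\prime})\lesssim t^{-C}D\,|F|^{s+1}|E|^{s}J^{-s-1}.\label{right}
\end{equation}

\smallskip

\textit{Step 4: the factor $\Delta(H,W)$.} We shall construct sets
$R(x_{0},\ldots,x_{r})\subset\R^{3}$, depending only on the boxes $Q(x_{i})$,
and an event $\mathcal{G}$ of probability $\gtrsim1$, determined by
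$e_{0},\ldots,e_{r}$, such that
\begin{equation}
|R|\lesssim t^{-C}D,\qquad\mathrm{conv}(\eta_{0},\ldots,\eta_{r})\subset
R\quad\text{on }\mathcal{G}.\label{region}
\end{equation}
Write $B_{i}=B(e_{i})$. This symmetric convex set has volume $\lesssim D/t$ and
contains the vectors $w_{j}/2$.

Suppose that $r=3$, and let $\mathcal{G}$ be the event (\ref{det}). By Cramer's
rule each $B_{i}$ then lies in a dilate, by a factor $\lesssim t^{-4}$, of the
box $\sum_{j}[-1,1]w_{j}$, which has volume $\lesssim D/t$. So on $\mathcal{G}$
the convex hull of $Q(x_{0}),\ldots,Q(x_{3})$ has volume $\lesssim t^{-13}D$.
We let $R$ be this convex hull when it obeys this bound, and the empty set
otherwise.

Suppose that $r=2$. Give a pair of incidences $e_{i},e_{j}\in Z_{2}$ with
common end $y$ the color $k\in\mathbb{Z}$ determined by
\[
t^{-k}\leq|B_{i}+B_{j}|/D<t^{-k-1}.
\]
Since $1\lesssim|B_{i}+B_{j}|/D\lesssim\delta^{-5}$, the number of colors is
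bounded in terms of $\varepsilon$. By Ramsey's theorem there is $N$, depending
only on $\varepsilon$, such that among any $N$ incidences with end $y$ there
are three whose pairs all have the same color. Applying this to $N$ independent
incidences, we see that the pairs of $e_{0},e_{1},e_{2}$ have the same color
with probability at least $N^{-3}$. Let $\mathcal{G}$ be the event that this
happens and that (\ref{det2}) holds. Its probability is $\gtrsim1$, because
$\delta$ is small.

On $\mathcal{G}$ let $k$ be the common color. We claim that the triangle
$\eta_{0}\eta_{1}\eta_{2}$ is admissible in the sense of Lemma \ref{triangles},
with $Q_{i}=Q(x_{i})$, $T=\max(1,t^{-k})$ and a fixed $\Lambda\lesssim t^{-C}$.
Indeed $t^{2}D\lesssim|D_{i}|\lesssim D/t$, which is (i). By Cramer's rule
$B_{i}$ lies in a dilate of $P+[-1,1]u_{i}$ by a factor $\lesssim t^{-3}$,
which gives (ii). Conversely $P+[-1,1]u_{i}\subset5B_{i}$. Hence, up to factors
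$\lesssim t^{-C}$, the volume of $B_{i}+B_{j}$ equals that of
$P+[-1,1]\widehat{u}_{i}+[-1,1]\widehat{u}_{j}$. The latter is comparable to
$D(1+\Vert\widehat{u}_{i}-\widehat{u}_{j}\Vert_{P})$, and (iii) follows. We let
$R$ be the union of all admissible triangles, over all colors and all choices
of the generators $u_{i}$. Lemma \ref{triangles} gives (\ref{region}).

In both cases we apply Lemma \ref{sweep} with $G$ equal to the characteristic
function of the set where $x_{0},\ldots,x_{r}\in E$ and $v\in R(x_{0}
,\ldots,x_{r})$. It shows that the integral of $\Delta(H,W)$ over $\mathcal{G}$
with respect to $dy\,d\xi_{0}\cdots d\xi_{r}$ is $\lesssim t^{-C}D|E|^{r+1}$.
By (\ref{density}) and Chebyshev's inequality,
\begin{equation}
\Delta(H,W)\lesssim t^{-C}D\,|E|^{r+1}|F|^{r}J^{-r-1}\label{left}
\end{equation}
on $\mathcal{G}$, apart from an event of probability $O(t)$.

\smallskip

\textit{Step 5: conclusion.} Since $\delta$ is small, (\ref{det}),
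(\ref{right}) and (\ref{left}) hold together with positive probability. As
$\det H\geq\lambda$ and $r+s=3$, inequality (\ref{fischer}) gives
\[
\lambda t^{6}D^{2}\lesssim\Delta(H,W)\,\Delta(H,W^{\prime})\lesssim
t^{-C}D^{2}|E|^{4}|F|^{4}J^{-5}.
\]
The number $D$ cancels, and by (\ref{J}) we get $\lambda|Z|^{5}\lesssim
t^{-C}|E|^{4}|F|^{4}$. This proves Lemma \ref{level}, and with it Theorem
\ref{main}.

\begin{remark}
If $\sigma\neq0$, then (\ref{bound}) fails at every point outside
$\mathcal{T}_{4}$. Translation invariance forces $p\leq q$. If $f$ is the
characteristic function of a ball of radius $h$, then $f\ast\sigma$ has
integral comparable to $h^{4}$ and is supported in a set of measure $O(h)$.
This forces $4/p\leq3+1/q$, and duality gives the third side. The power of the
curvature cannot be lowered either. For the ellipsoid with semiaxes $1,1,1,h$,
the measure $\kappa^{\theta}dS$, and $f$ the characteristic function of a
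dilate of the solid ellipsoid, a uniform bound requires $3\theta\geq1/p-1/q$.
Near the vertex this means $\theta\geq1/5$.
\end{remark}

\begin{remark}
Theorem \ref{main} gives estimates for the surface measure on a Borel set
$\Gamma_{0}\subset\Gamma$. If $\kappa\geq c>0$ almost everywhere on $\Gamma
_{0}$, we recover Theorem \ref{littman} in the interior of $\mathcal{T}_{4}$,
with no smoothness. More generally, suppose that $\int_{\Gamma_{0}}\kappa
^{-a}dS<\infty$ for some $a>0$. Write $1=(\kappa^{1/5})^{\theta}(\kappa
^{-a})^{1-\theta}$ with $\theta=5a/(1+5a)$. H\"{o}lder's inequality then shows
that convolution with $\chi_{\Gamma_{0}}dS$ maps $L^{p}$ to $L^{q}$ at all
interior points of $\mathcal{T}_{4}$ with
\[
\frac{1}{p}-\frac{1}{q}<\frac{3a}{1+5a}.
\]
This bound cannot be increased. For the graph of $\xi_{1}^{m}+\xi_{2}^{m}
+\xi_{3}^{m}$, with $m>2$ even, every $a<1/(m-2)$ is allowed, while a
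parallelepiped with sides $h,h,h,h^{m}$ shows that $1/p-1/q\leq3/(m+3)$ is
necessary.
\end{remark}

\begin{remark}
The last remark of \cite{BGTT} asks for mixed norm estimates on the motion
group, and observes that the method used there seems to give only
$q=p^{\prime}$. Let $d\mu(y,h)=d\mu_{h}(y)\,dh$ be a positive measure on
$M_{4}$, where each $\mu_{h}$ is dominated by the affine surface measure of a
convex hypersurface as in Theorem \ref{main}. Since
\[
(F\ast_{M_{4}}\mu)(x,k)=\int_{SO(4)}\int_{\R^{4}}F(x-kh^{-1}y,kh^{-1}
)\,d\mu_{h}(y)\,dh,
\]
Minkowski's inequality gives, for all $(1/p,1/q)$ in the interior of
$\mathcal{T}_{4}$,
\[
\sup_{k\in SO(4)}\Vert(F\ast_{M_{4}}\mu)(\cdot,k)\Vert_{L^{q}(\R^{4})}\leq
C_{p,q}\int_{SO(4)}\Vert F(\cdot,h)\Vert_{L^{p}(\R^{4})}\,dh.
\]
No regularity in $h$ beyond measurability is needed.
\end{remark}

\begin{remark}
Let $\Gamma$ be the boundary of a convex body in the unit ball of $\R^{n}$,
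$n>4$, and let $\kappa_{3}$ be the third elementary symmetric function of its
principal curvatures. Then convolution with $\kappa_{3}^{1/5}dS$ is uniformly
bounded in the interior of $\mathcal{T}_{4}$. Indeed, on a smooth Lipschitz
graph $\kappa_{3}$ is comparable to the sum of the principal $3\times3$ minors
of the Hessian. For each minor we freeze the other $n-4$ variables, apply the
estimate for graphs in $\R^{4}$, and use the inequalities of Minkowski and
Young in the frozen variables. Cylinders over $S^{3}$ show that the triangle
cannot be enlarged.
\end{remark}

\begin{remark}
\label{open}Two questions are left open. First, the factor $\delta
^{-\varepsilon}$ in Lemma \ref{level} prevents us from reaching the vertex
$(4/5,1/5)$ and the two adjacent open sides. Second, we do not obtain the
interior of $\mathcal{T}_{n}$ for the affine surface measure when $n\geq5$.
Inequality (\ref{fischer}), Lemma \ref{sweep} and Steps 1 and 2 have analogues
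in every dimension, and they lead to the right exponents. The difficulty is
(\ref{region}). For $n\geq5$ the simplices of slopes can have both dimension
and codimension at least two. The boxes at their vertices may then have
different shapes in the transversal directions, and the union of the simplices
may be much larger than $D$.
\end{remark}

\end{document}
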